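\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\begin{document}

\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\fsl{\mathfrak{sl}}
\def\bm{\mathbf m}
\def\om{\omega}
\def\la{\lambda}

\title[Vanishing of rectangular Kronecker coefficients]{On the vanishing of rectangular Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Kronecker coefficient $k_{\la,(d^n),(d^n)}$ vanishes, provided that $\la$ has at most
a constant times $\min(n,d)^2$ parts. For large squares no restriction is needed: exactly twelve irreducible
representations are missing from the tensor square, as conjectured by Zhao.
\end{abstract}

\maketitle

\section{Introduction}

Let $[\la]$ be the irreducible complex representation of the symmetric group $\cS_N$ attached to a partition
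$\la$ of $N$. The multiplicity of $[\nu]$ in $[\la]\otimes[\mu]$ is the Kronecker coefficient $k_{\la,\mu,\nu}$.
No useful general criterion is known for its vanishing.

The case where two of the partitions equal the rectangle $(d^n)$ is of special interest, because Mulmuley and
Sohoni proposed to use the zeros of $k_{\la,(d^n),(d^n)}$ to separate the permanent from the determinant
\cite{ms,blmw}. Write $\bar\la$ for $\la$ without its first part. Manivel \cite{man} proved that, for fixed
$\bar\la$, this coefficient is non decreasing in $n$ and $d$, and constant for $n,d\ge|\bar\la|$.
Ikenmeyer and Panova \cite{ip} then showed that the limit is zero exactly when $\bar\la$ belongs to
$$\cE=\{(1),\ (1^2),\ (1^4),\ (1^6),\ (2,1),\ (3,1)\}.$$
In that case we call $\la$ {\it exceptional}. We prove that, far beyond the stable range, there are no other zeros.

\begin{theo}
There are constants $c>0$ and $n_0$ such that the following holds for every partition $\la$ of $nd$.
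\begin{enumerate}
\item If $\ell(\la)\le c\min(n,d)^2$, then $k_{\la,(d^n),(d^n)}=0$ if and only if $\la$ is exceptional.
\item If $d=n\ge n_0$, then $k_{\la,(n^n),(n^n)}=0$ if and only if $\la$ or $\la^\vee$ is exceptional.
\end{enumerate}
\end{theo}

Here $|\la|$ is the size of $\la$, $\ell(\la)$ its number of parts, and $\la^\vee$ its transpose. The range in
the first assertion is optimal up to the value of $c$, since the coefficient is always zero when
$\ell(\la)>\min(n,d)^2$. The second assertion is a conjecture of Zhao \cite[Conjecture 1.5]{zhao} for large $n$.
The conjecture predicts $n_0=7$, which we do not prove; we do not compute $c$ or $n_0$.

Positivity was known after stretching $\la$ and the rectangle by an unspecified factor \cite{bci}, for two-row
shapes \cite{pp}, for hooks, and for partitions with a long first row when the sides of the rectangle are at
least quadratic in $\ell(\la)$ \cite{ip}. For squares, Zhao treated three-row shapes and some near-hooks.
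(The analogous problem for staircases, Saxl's conjecture, was recently solved in \cite{oai}.)
One consequence of the Theorem is that the vanishing of rectangular Kronecker coefficients cannot give even a
superlinear lower bound on the determinantal complexity of the $m\times m$ permanent. The barrier obtained
in \cite{ip} was $3m^4$.

\section{Proof of the theorem}

As in \cite{ip,bip}, we cut the rectangle into pieces and distribute the columns of $\la$ among them. This cannot
be enough, since for many $\la$ no set of columns has the size of a piece. So we first treat the partitions
without long rows or columns by an analytic argument. It uses cumulants of characters, as in \cite{sn}, and the
principle that a zero-free region controls the Taylor coefficients of a logarithm, for which see \cite{bar}.
We then treat the partitions in which one column length dominates. For this we use covariants of forms, and the
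device, due to Ikenmeyer and Panova, of shortening a long column by transposing inside a square.

\subsection{Preliminaries}
Let $K(n,d)$ be the set of partitions $\la$ of $nd$ with $k_{\la,(d^n),(d^n)}\neq0$. Let $\om_k=(1^k)$ be the
column of length $k$. Adding two partitions amounts to pooling their columns. We use the following facts.

\begin{itemize}
\item[(a)] $K(n,d)=K(d,n)$, this set contains $(nd)$, and $K(n,n)$ is stable under transposition.
\item[(b)] $K(n,d)+K(n,d')\subset K(n,d+d')$, by the semigroup property \cite{chm,man}.
\item[(c)] An exceptional partition belongs to no $K(n,d)$. A non exceptional partition $\la$ of $nd$ belongs to
$K(n,d)$ if $n,d\ge|\bar\la|$. This combines the results of \cite{man} and \cite{ip} quoted above.
\end{itemize}

Suppose that a rectangle is divided by successive straight cuts, each going all the way across a piece, and choose
a partition in the set $K$ of each piece. By (a) and (b), the sum belongs to the set $K$ of the whole rectangle.
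In particular we may always enlarge a rectangle, adding the new boxes to the first row of $\la$.
Note also that $\la$ is not exceptional if $|\bar\la|\ge7$.

Among any $a$ integers, some non empty subfamily has sum divisible by $a$. So the columns of a partition can be
grouped into {\it $a$-packets}, that is, sets of at most $a$ columns with total size divisible by $a$, with fewer than
$a$ columns left over. If $a$ divides the size of the partition, nothing need be left over.

\subsection{A zero-free region for Schur functions}
Let $T$ be the linear automorphism of $\CC[z]$ sending $z^k$ to $z(z-1)\cdots(z-k+1)$. For an integer $l\ge0$,
the coefficient of $z^l$ in $e^zP(z)$ is $(TP)(l)/l!$.

\begin{lemm}\label{roots}
Let $P$ have degree at most $D$, where $D\ge1$, and let $|w|\ge20D$. If $P$ has no root in the disc
$|z-w|\le|w|/2$, then neither $TP$ nor $T^{-1}P$ vanishes at $w$.
\end{lemm}

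\begin{proof}
Let $\Lambda$ be one of the two linear forms $P\mapsto(T^{\pm1}P)(w)$. As a formal series in $t$,
$\Lambda(e^{-tz})$ equals $(1-t)^w$ or $\exp(w(e^{-t}-1))$. Hence, for $v\in\CC$, the numbers
$g_i=\Lambda((v-z)^i)/i!$ have generating series $\exp((v-w)t+\sum_{k\ge2}y_kt^k/k)$ with $|y_k|\le|w|$. So
$g_0=1$ and
$$ig_i=(v-w)g_{i-1}+\sum_{k=2}^iy_kg_{i-k}.$$
Suppose that $|v-w|>|w|/2$. Then $|g_i|\ge5|g_{i-1}|$ for $1\le i\le D$. Indeed, by induction the last sum has
modulus at most $|wg_{i-1}|/4$, so $i|g_i|\ge|wg_{i-1}|/4\ge5D|g_{i-1}|$.

The monic polynomial $v\mapsto\Lambda((v-z)^D)$ therefore has all its roots $v_1,\ldots,v_D$ in the disc, and
$\Lambda(z^k)=e_k(v_1,\ldots,v_D)/\binom Dk$. We now use the Grace--Walsh--Szeg\H{o} theorem \cite[\S3.4]{rs}:
if a symmetric polynomial is affine in each variable, its value at points $v_1,\ldots,v_D$ of a closed disc is also
its value at $(\zeta,\ldots,\zeta)$ for some $\zeta$ in the disc. It gives $\Lambda(P)=P(\zeta)\ne0$.
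\end{proof}

\begin{prop}\label{zerofree}
Let $h=\la_1+\ell(\la)$. The Schur function $s_\la$, as a polynomial in the power sums $p_k$, does not vanish when
$p_1=1$ and $|p_k|\le(10^7h)^{1-k}$ for all $k\ge2$.
\end{prop}

\begin{proof}
Call a polynomial $E$ {\it admissible} if it has degree at most $h$, $E(0)=1$, and it has no root in $|z|\le150h$.
Let $E$ be admissible and let $q$ be monic of degree $i\le h$. Lemma \ref{roots}, with $D=2h$, has two consequences.
\begin{itemize}
\item[(i)] If the roots $\alpha_\nu$ of $q$ lie in $|z|\le40h$, then $T(qE)$ has exactly $i$ roots in $|w|\le100h$.
Indeed, for $0\le s\le1$ the image by $T$ of $E(sz)\prod_\nu(z-s\alpha_\nu)$ has no root on the circle $|w|=100h$,
and for $s=0$ its roots are $0,1,\ldots,i-1$.
\item[(ii)] If $T(qE)$ has no root with $h<|w|\le100h$, then $q$ has no root on the circle $|z|=40h$.
This is the lemma applied to $T^{-1}$.
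\end{itemize}

Let $l_1,\ldots,l_\ell$ be distinct integers in $[0,h]$, with $\ell\le h$. We claim that, for $i\le\ell$ and every
admissible $E$, no non zero polynomial $q$ of degree less than $i$ is such that $T(qE)$ vanishes at $l_1,\ldots,l_i$.

This is clear for $i=0$; suppose it holds for some $i<\ell$. For $0\le t\le1$ the polynomial $E_t(z)=E(tz)$ is
admissible. So there is a unique monic $q_t$ of degree $i$ such that $T(q_tE_t)$ vanishes at $l_1,\ldots,l_i$, and it
depends continuously on $t$. Since $Tq_0=\prod_{a\le i}(w-l_a)$, Lemma \ref{roots} shows that the roots of $q_0$ lie in
$|z|<40h$. They never reach the circle $|z|=40h$. At the first such time, (i) would show that $l_1,\ldots,l_i$
are the only roots of $T(q_tE_t)$ in $|w|\le100h$, and this contradicts (ii). Applying (i) at $t=1$, we get
$T(q_1E)(l_{i+1})\ne0$. Any polynomial of degree at most $i$ satisfying the first $i$ conditions is a multiple of
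$q_1$, so the claim holds for $i+1$.

Now put $V(z)=\sum_{k\ge2}p_kz^k/k$, and let $E$ be the truncation of $e^V$ in degree at most $h$. On $|z|\le600h$ we
have $|V|\le h/10$. By Cauchy's inequalities, on $|z|\le150h$,
$$|E-e^V|\le e^{h/10}\sum_{i>h}4^{-i}<e^{-h/10}\le|e^V|.$$
So $E$ is admissible. The generating series $e^{z+V}$ of the complete symmetric functions agrees with $e^zE$ up to
degree $h$. With $\ell=\ell(\la)$ and $l_a=\la_a-a+\ell$, the Jacobi--Trudi formula \cite[I.3]{mcd} reads
$$s_\la=\det\bigl(T(z^{\ell-b}E)(l_a)/l_a!\bigr)_{1\le a,b\le\ell},$$
and this is not zero by the claim.
\end{proof}

\subsection{Partitions without long rows or columns}

\begin{prop}\label{core}
There is a constant $c_0>0$ such that every partition $\la$ of $nd$ with $\la_1+\ell(\la)\le c_0\min(n,d)^2$ belongs
to $K(n,d)$.
\end{prop}

\begin{proof}
Suppose $n\le d$. Put $N=nd$, $\la^1=\la$, $\la^2=\la^3=(d^n)$, and $h_i=\la^i_1+\ell(\la^i)$. Let $A=4\cdot10^7$.
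Then $A^3h_1h_2h_3\le\epsilon N^2$, where $\epsilon=4A^3c_0$. We choose $c_0$ so that $7\sqrt\epsilon=e^{-8}/4$.

Let $\bm=(m_1,\ldots,m_r)$ be a sequence of integers at least two, with sum $m$. If $m\le N$, let
$$\Sigma_i(\bm)=\frac{N!}{(N-m)!}\cdot\frac{\chi_{\la^i}(m_1,\ldots,m_r,1^{N-m})}{\dim[\la^i]},$$
and let $\Sigma_i(\bm)=0$ otherwise. By Frobenius' formula, the value of $N!\,s_{\la^i}/\dim[\la^i]$ at $p_1=1$ is
$$P_i=\sum_{\bm}\frac{\Sigma_i(\bm)}{r!}\,\frac{p_{m_1}\cdots p_{m_r}}{m_1\cdots m_r}.$$
Define symmetric functions $\kappa_i(\bm)$ by expanding $\log P_i$ in the same way. Then
$\Sigma_i(\bm)=\sum_\pi\prod_{B\in\pi}\kappa_i(\bm_B)$, where $\pi$ runs over the set partitions of $\{1,\ldots,r\}$ and
$\bm_B$ is the subsequence indexed by $B$.

Suppose that $|p_k|\le(2\cdot10^7h_i)^{1-k}$ for $k\ge2$, and replace each $p_k$ by $t^{k-1}p_k$ in $P_i$. We get a
polynomial in $t$ of degree at most $N$, with constant term one. By Proposition \ref{zerofree} it has no root in
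$|t|\le2$. So $|\log P_i|\le N$ on this polydisc. Since $m_1\cdots m_r\le2^{m-r}$, Cauchy's inequalities give
\begin{equation}\label{cum}
|\kappa_i(\bm)|\le N\,r!\,(Ah_i)^{m-r}.
\end{equation}

Consider now the polynomial, of degree at most $N$,
$$\Xi(v)=\sum_m\Xi_mv^m=\sum_{\bm}\frac{\Sigma_1(\bm)\Sigma_2(\bm)\Sigma_3(\bm)}{r!\,m_1\cdots m_r}\Bigl(\frac v{N^2}\Bigr)^m.$$
By the orthogonality of characters, $k_{\la^1,\la^2,\la^3}$ is a positive multiple of
$$Z=\sum_m\Xi_m\Bigl(\frac{N^m(N-m)!}{N!}\Bigr)^2.$$
By the exponential formula, the formal series $\log\Xi=\sum_m\gamma_mv^m$ is obtained from the expression for $\Xi$ by
replacing $\Sigma_1\Sigma_2\Sigma_3$ with
$$\sum_{\pi_1,\pi_2,\pi_3}\ \prod_{i=1}^3\ \prod_{B\in\pi_i}\kappa_i(\bm_B),$$
summed over the triples of set partitions whose join has a single block. If $\pi_i$ has $r-t_i$ blocks, this forces
$t_1+t_2+t_3\ge r-1$. The sum of $\prod_B|B|!$ over the set partitions with $r-t$ blocks is
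$\binom{r-1}tr!/(r-t)!\le\binom{r-1}tr^t$. So for $r\le N$, by (\ref{cum}), the displayed sum has modulus at most
$$(\epsilon N^2)^{m-r}N^{3r}\,8^{r}(r/N)^{r-1}\le N^{2m+1}\epsilon^{m-r}(8e)^r\,r!.$$
There are at most $2^m$ sequences $\bm$ with sum $m$, and they satisfy $r\le m/2$ and $m_1\cdots m_r\ge2^r$. Hence
$\gamma_0=\gamma_1=0$, and
$$|\gamma_m|\le N2^m(4e\epsilon)^{m/2}\le N(7\sqrt\epsilon)^m\qquad(m\le N).$$

The real polynomial $S(v)=\sum_{m\le N}\gamma_mv^m$ thus satisfies $|S|\le N/12$ on $|v|\le e^8$. The coefficient of
$v^m$ in $e^S$ has modulus at most $e^{N/12-8m}$, and it equals $\Xi_m$ for $m\le N$. It follows that
\begin{align*}
\Xi(v)&\ge e^{-N/12}-e^{N/12}\sum_{m>N}e^{-4m}\ge\tfrac12e^{-N/12}&&\text{for }0\le v\le e^4,\\
|\Xi(v)|&\le2e^{N/12}(v/e^4)^N&&\text{for }v\ge e^4.
\end{align*}
Finally, let $x_1,x_2$ be independent positive random variables with density $x^Ne^{-x}/N!$, and let $v=N^2/(x_1x_2)$.
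For $m\le N$ the expectation of $x_i^{-m}$ is $(N-m)!/N!$. So $Z=\EE\,\Xi(v)$, and $\EE\,(v/e^4)^N\le e^{-2N}$.
In particular $v\le e^4$ with probability at least one half. Since $N\ge2$,
$$Z\ge\tfrac14e^{-N/12}-2e^{N/12-2N}>0.\qedhere$$
\end{proof}

\subsection{Covariants of forms}
Fix $j\ge2$ and let $F=\CC^j$. A {\it covariant} of degree $b$ with values in an $SL(F)$-module $W$ is an equivariant
polynomial map $S^aF^*\to W$, homogeneous of degree $b$.

\begin{lemm}\label{span}
Fix $b\ge j+3$ and a submodule $W$ of $(F^*)^{\otimes e}$. For all large $a$ with $ab\equiv e\pmod j$, there is a
product $f$ of $a$ linear forms at which the values of the covariants of degree $b$ span $W$.
\end{lemm}

\begin{proof}
We may suppose that $W=(F^*)^{\otimes e}$. We first find a form $f$ without asking it to be a product.

For $u=(u_1,\ldots,u_b)\in(F^*)^b$ and a $j$-subset $B$ of $\{1,\ldots,b\}$, let $[B]$ be the determinant of the $u_i$,
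$i\in B$. The families of rational numbers $(w_B)$ for which $\sum_{B\ni i}w_B$ is independent of $i$ form an
$\cS_b$-module. It contains the constants and the faithful representation $[b-2,2]$. So we can choose such a family
of positive integers, fixed by no non trivial permutation. Then $I=\prod_B[B]^{w_B}$ has the same degree $a_1$ in each
$u_i$, and it vanishes when two of them are equal. By unique factorization, its $b!$ permuted images are pairwise non
proportional. We can therefore fix a point $u^0$ at which all the $[B]$ are non zero, and such that
$|I(u^0)|>|I(\sigma u^0)|$ for every permutation $\sigma\ne1$.

Let $a_0\ge e$ satisfy $a_0b\equiv e\pmod j$. Any tensor $u_{i_1}\otimes\cdots\otimes u_{i_e}$ can be multiplied by a
product of determinants $[B]$ so as to have degree $a_0$ in each $u_i$. Indeed the missing degrees are non negative,
their sum $js$ is divisible by $j$, and each of them is at most $s$. Call the resulting equivariant map $\Psi_0$, and put
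$$\Psi(u)=\sum_{\sigma\in\cS_b}\Psi_0(\sigma u)I(\sigma u)^t,\qquad t\ge1.$$
As $t$ grows, $\Psi(u^0)/I(u^0)^t$ tends to $\Psi_0(u^0)$. So for large $t$ the vectors $\Psi(u^0)$ span $W$.

The map $\Psi$ is symmetric, of degree $a=a_0+ta_1$ in each $u_i$. It is therefore the polarization, evaluated at
$(u_1^a,\ldots,u_b^a)$, of a covariant $\Phi$ of degree $b$. Since $\Psi$ vanishes when two arguments coincide,
$\Phi(u_1^a+\cdots+u_b^a)=b!\,\Psi(u)$. Finitely many choices of $a_0$ cover all the large values of $a$ in the statement.

We have shown that some determinant of covariants, of fixed degree $b'=b\dim W$, is a non zero polynomial on $S^aF^*$.
By a theorem of Brion \cite{brion}, the Foulkes--Howe map $S^a(S^{b'}F^*)\to S^{b'}(S^aF^*)$ is onto for large $a$.
Its image is spanned by the $b'$-th powers of products of linear forms. So our determinant does not vanish on all such products.
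\end{proof}

\begin{lemm}\label{fill}
Let $j\ge2$.
\begin{enumerate}
\item For $n$ large in terms of $j$, and $d\ge3j$, write $nd=js+r$ with $0\le r<j$. Then $s\om_j+r\om_1\in K(n,d)$.
\item Let $R\ge0$ be a multiple of $j$, and let $n$ be large in terms of $j$ and $R$. For any $\tau$ and $d$, if
$\tau+R\om_1\in K(n,d)$, then $\tau+(R/j+3n)\om_j\in K(n,d+3j)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $G=\CC^g$ with $g$ large, and let $F\subset G$ be spanned by the first $j$ basis vectors $e_1,\ldots,e_j$. Consider the
algebra $\mathcal A$ of $SL_n\times SL_n$-invariant polynomials in a linear map $X$ from $G$ to the $n\times n$ matrices.
By Schur--Weyl duality \cite[\S3.4]{man}, a partition $\la$ of $nd$ is in $K(n,d)$ if and only if $S_\la G$ occurs in
$\mathcal A$. This means that some non zero $P\in\mathcal A$ satisfies $P(X\circ\beta)=\beta^\la P(X)$ for all invertible
upper triangular $\beta$, where $\beta^\la=\prod_i\beta_{ii}^{\la_i}$.

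Let $f_X\in S^nF^*$ be the form $y\mapsto\det X(y)$. Diagonal matrices give all the products of linear forms. So the
conclusion of Lemma \ref{span}, with $a=n$, holds at $f_X$ for generic $X$.

(1) If $3j\le d<6j$, take $P(X)=\Phi(f_X)(e_1)$ for a suitable covariant $\Phi$ of degree $d$ with values in $S^rF^*$.
For larger $d$, add copies of $3n\om_j\in K(n,3j)$.

(2) Compose the projection $S_\tau G\otimes S^RG\to S_{\tau+R\om_1}G$ with an embedding of the latter module in
$\mathcal A$, and insert a highest weight vector of $S_\tau G$. We get a function $P(X;y)$, linear in $y\in S^RF$, with
$P(X;e_1^R)\not\equiv0$ and $P(X\circ\beta;y)=\beta^\tau P(X;\beta y)$.

As an $SL(F)$-module, $S^RF$ embeds in $(F^*)^{\otimes(j-1)R}$. A covariant $\Phi$ of degree $3j$ with values in $S^RF$
satisfies $\Phi(f\circ\beta)=\det(\beta)^s\beta^{-1}\Phi(f)$ for $\beta\in GL(F)$, where $s=R/j+3n$. So
$P(X;\Phi(f_X))$ is a highest weight vector of weight $\tau+s\om_j$. By Lemma \ref{span}, it is non zero for some $\Phi$.
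\end{proof}

\subsection{Partitions with a dominant column length}
We begin with partitions that are close to hooks. Similar statements are proved in \cite[\S4]{ip}.

\begin{lemm}\label{hook}
Let $k$ be large, and let $\rho$ have $k$ parts and size at most $k+18$. Then $(a^2-|\rho|,\rho)\in K(a,a)$ for some
$a\le3\sqrt k$.
\end{lemm}

\begin{proof}
Let $a$ run through the eight consecutive integers starting at $\lceil2\sqrt k\rceil$, and put $m=a^2-k-1$. The successive
increments of $\sqrt m$ tend to $2/\sqrt3$, so they lie between $1.15$ and $1.16$. We can thus choose $a$ so that the
fractional part of $\sqrt m$ lies in $[0.6,0.9]$. Then $b=\lceil\sqrt m\rceil$ satisfies $b\le a$ and
$0.1b\le b^2-m\le0.8b$.

Let $\la=(a^2-|\rho|,\rho)$ and $\mu=\la^\vee$, so that $|\bar\mu|=m$ and $\mu_2\le19$. Then $\nu=(b^2-m,\bar\mu)$ is a
partition of $b^2$. The number of boxes outside its first column is $(b^2-m)+|\rho|-k-1$, which lies between $7$ and $b$.
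By (c), $\nu^\vee\in K(b,b)$. Hence, successively, $\nu\in K(b,b)$, $\mu\in K(a,a)$ and $\la\in K(a,a)$.
\end{proof}

Once $j\ge1$ is fixed, we say that $\tau$ {\it fits} in the $n\times d$ rectangle if $\tau+s\om_j\in K(n,d)$ for some $s\ge0$.

\begin{prop}\label{absorb}
For each $j\ge1$ there is a constant $C_j$ with the following property. If $nd\equiv|\tau|\pmod j$ and
$n,d\ge C_j\sqrt{|\tau|+1}$, then $\tau$ fits in the $n\times d$ rectangle, unless $j=1$ and $\tau$ is exceptional.
\end{prop}

\begin{proof}
By (a) and Lemma \ref{fill}(1), there is a multiple $M$ of $j$ such that the empty partition fits in every rectangle whose
sides are at least $M$ and whose area is divisible by $j$. Implied constants below depend only on $j$.

\smallskip
{\it A reduction.} Let $\tau=\tau^0+\tau^1+\cdots+\tau^t$, where $|\tau^i|$ is a positive multiple of $j$ for $i\ge1$.
Suppose that the conclusion holds for all the $\tau^i$, with a constant depending only on $j$. Then it holds for $\tau$.

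Indeed, for $i\ge1$ the partition $\tau^i$ fits in a square of area $O(|\tau^i|)$ whose side is a multiple of $M$. Let $A$ be
the total area of these squares, and let $b$ be the least positive multiple of $M$ which is at least $2\sqrt A$. Arrange the
squares by decreasing size on shelves of width $b$, opening a new shelf when necessary. Each shelf but the last is filled to a
width at least $\sqrt A$, with squares at least as high as the next shelf. So the total height is at most
$\sqrt A+A/\sqrt A\le b$. The unused part of the $b\times b$ square is cut into rectangles with sides divisible by $M$. Hence
$\tau^1+\cdots+\tau^t$ fits in this square, and then in the $n\times b$ rectangle if $n\ge b+M$. We put $\tau^0$ in the
remaining $n\times(d-b)$ rectangle.

\smallskip
{\it The case $j=1$.} Only $\rho=\bar\tau$ matters, so we may discard the columns of length one of $\tau$. If $|\rho|\le6$,
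we apply (c). Otherwise, we group the columns of $\rho$. Each column of length at least $7$ forms a group by itself. The
others are gathered in groups of size between $7$ and $12$, and the remainder, of size at most $6$, is added to one of the
groups. Each group $\rho^i$ satisfies $7\le|\rho^i|\le\ell(\rho^i)+18$. It is covered by Lemma \ref{hook} if its length is
large, and by (c) otherwise. We conclude by the reduction.

\smallskip
{\it The case $j\ge2$.} Using $j$-packets and the reduction, we may suppose that $\tau$ has at most $j$ columns.

For each $k$, there are a side $a_k$, with $3j\le a_k=O(\sqrt k)$, and an integer $r_k=O(1)$, such that $\om_k+r_k\om_1$ fits
in the $a_k\times a_k$ square. If $k$ is large, take $a_k=\lceil\sqrt{k+7}\rceil$ and write $a_k^2-k=js+r_k$ with $0\le r_k<j$.
The transpose of $\om_k+s\om_j+r_k\om_1$ has between $7$ and $O(a_k)$ boxes outside its first row, so it is in $K(a_k,a_k)$ by
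the case $j=1$. For the finitely many other values of $k$, apply (c) to $\om_k+7\om_j+r_k\om_1$ in a large enough square.

Place the squares attached to the columns of $\tau$ side by side in the $n\times(d-3j)$ rectangle. The rest consists of at most
$j+1$ rectangles, to which Lemma \ref{fill}(1) applies if $C_j$ is large. Therefore
$$\tau+s\om_j+R\om_1\in K(n,d-3j)$$
for some $s\ge0$ and some $R=O(1)$. Since $nd\equiv|\tau|\pmod j$, the integer $R$ is a multiple of $j$. Lemma \ref{fill}(2)
completes the proof.
\end{proof}

\subsection{The first assertion}
By (c), we only have to show that a non exceptional $\la$ with $\ell=\ell(\la)\le cn^2$ is in $K(n,d)$, where $n\le d$.
Note that $n\ge c^{-1/2}$.

Let $L=\lceil16/c_0\rceil$, and call a column {\it short} if its length is at most $L$, and {\it long} otherwise. By Proposition
\ref{absorb} there is a multiple $M$ of $L!$ such that $(aM/j)\om_j\in K(a,M)$ for all $j\le L$ and $a\ge M$. We choose a
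constant $Q$ large in terms of $c_0$ and $M$, and then $c$ small in terms of $Q$ and $C_1,\ldots,C_L$.

Suppose that a partition of $ab$, where $M\le a\le b$, has at least $aM+7$ columns of some length $j\le L$. We can then {\it peel}
it: we remove $aM/j$ of these columns, and we replace $b$ by $b-M$. By (b), it is enough to treat the new partition. Its length has
not increased, and it is not exceptional if the old one was not. When this is iterated, always on the longer side, either the shorter
side is still $n$ or the two sides differ by at most $M$. So as long as the area is at least $A$, the shorter side is at least
$\min(n,\sqrt A-M)$.

Let $m$ be the number of boxes in the long columns of $\la$. We distinguish two cases.

\smallskip
{\it Suppose that $m\ge Q\ell$.} We peel as long as possible. The area remains at least $m$, so we end with a partition $\mu$ of
$ab$, where $b\ge a\ge\frac12\sqrt{Q\ell}$, having at most $L(aM+7)$ short columns. Put $t=\lfloor c_0a^2/6\rfloor$. Since $Q$ is large,
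$$\ell\le c_0a^2/2,\qquad t\ge c_0a^2/8\ge a,\qquad L(aM+7)\le t/2.$$
If $\mu$ has at most $3t$ columns, Proposition \ref{core} applies. Otherwise we split its columns into $a$-packets, and we merge these
into groups having between $t$ and $3t$ columns. Each group contains at least $t/2$ long columns, hence at least $Lt/2\ge a^2$ boxes.
It is thus a partition of $ab'$ for some $b'\ge a$, and it belongs to $K(a,b')$ by Proposition \ref{core}. By (b), $\mu\in K(a,b)$.

\smallskip
{\it Suppose that $m<Q\ell$.} Then $m\le nd/2$, so for some $j\le L$ the columns of length $j$ contain at least $nd/(2L)$ boxes. We peel
as long as possible, using only the other lengths. We end with a non exceptional partition $\tau+s\om_j$ of $ab$, where
$b\ge a\ge n/\sqrt{8L}$, and where
$$|\tau|\le Q\ell+L^2(aM+7)\le8LQc\,a^2+L^2(aM+7).$$
For $c$ small enough, $a\ge C_j\sqrt{|\tau|+1}$, and Proposition \ref{absorb} applies. This proves the first assertion.

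\subsection{The second assertion}
We may suppose that $c\le1/25$. Let $\la$ be a partition of $n^2$, with $n$ large. By (a), (c) and the first assertion, it remains to
prove that $\la\in K(n,n)$ when $\la_1$ and $\ell(\la)$ are both greater than $cn^2$.

Put $\epsilon=c^2/5$, and call a row or column {\it huge} if it has more than $\epsilon n^2$ boxes. At most $\epsilon^{-2}$ boxes lie in both
a huge row and a huge column. After transposing if necessary, the huge columns therefore contain at most $n^2/2+O(1)$ boxes.

At least $cn^2/2$ columns have length at most $2/c$. So there is $j\le2/c$ such that at least $c^2n^2/4$ columns have length $j$. We keep
these in reserve. We group the other columns that are not huge into $j$-packets. Let $\tau$ consist of the huge columns and of the fewer than
$j$ columns left over. Then $\tau$ has $O(1)$ columns, $|\tau|\equiv n^2\pmod j$, and $cn^2\le|\tau|\le0.6n^2$.

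Let $a$ be the least positive integer such that $a\equiv n\pmod j$ and $a^2\ge|\tau|+40j$. Then $\sqrt c\,n\le a\le0.8n$, and $a^2=|\tau|+js$
with $40\le s=O(n)$. We cut the $n\times n$ square into an $a\times a$ square and two rectangles, of sizes $a\times(n-a)$ and $n\times(n-a)$.
Their areas are divisible by $j$, and their sides are at least $\sqrt c\,n$.

The small square receives $\mu^0=\tau+s\om_j$, and each rectangle receives seven columns from the reserve. We then put packets in the first
rectangle as long as its area is not exceeded, and we complete it with columns from the reserve. This is possible: either all the packets have
been used, or fewer than $\epsilon n^2$ columns are needed. Everything else goes to the second rectangle. We get $\la=\mu^0+\mu^1+\mu^2$, each
summand having the size of its piece.

If $\mu^1$ or $\mu^2$ is exceptional, then $j=1$, and that partition has at most twelve boxes in columns of length greater than one. We exchange
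these columns for columns of length one of $\mu^0$, after which it is a single row.

Now $\mu^1$ and $\mu^2$ are not exceptional, and they have length at most $\epsilon n^2\le c(\sqrt c\,n)^2$. So the first assertion applies to
them. The transpose of $\mu^0$ has length $O(n)\le ca^2$, and at least sixteen boxes outside its first row. By the first assertion and (a),
$\mu^0\in K(a,a)$. Hence $\la\in K(n,n)$. \qed

\section{Complements}

\subsection{Permanents}
Let $Z_{n,m}$ be the closure of the $GL_{n^2}$-orbit of the padded permanent $x_{11}^{n-m}\mathrm{per}_m$. If a partition $\la$ of $nd$ occurs in
degree $d$ in the coordinate ring of $Z_{n,m}$, while $k_{\la,(d^n),(d^n)}=0$, then $\mathrm{per}_m$ is not the determinant of an $n\times n$ matrix
of affine linear forms \cite{blmw}. Ikenmeyer and Panova proved that no such $\la$ exists for $n>3m^4$. In fact a linear bound suffices.

\begin{coro}
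If $n\ge m/c$, every partition $\la$ occurring in degree $d$ in the coordinate ring of $Z_{n,m}$ satisfies $k_{\la,(d^n),(d^n)}\neq0$.
\end{coro}

\begin{proof}
By \cite{kl} we have $\ell(\la)\le m^2$ and $|\bar\la|\le md$. Moreover $\la$ occurs in the plethysm $S^d(S^n\CC^{n^2})$, so $\ell(\la)\le d$.
We use two results of \cite[\S1 and \S2.2]{ip}: an exceptional partition does not occur in this plethysm, and if $n\ge|\bar\la|$, the multiplicity
of $\la$ in it is at most $k_{\la,(d^n),(d^n)}$. If $d<1/c$, the second result applies. If $d\ge1/c$, then $\ell(\la)\le\min(m^2,d)\le c\min(n,d)^2$,
and the Theorem applies.
\end{proof}

So this method cannot recover the quadratic lower bound of Mignon and Ressayre \cite{mr}. The weaker notion of occurrence obstruction, where one only
asks that $\la$ be absent from the coordinate ring of the orbit closure of the determinant, is excluded for $n\ge m^{25}$ by \cite{bip}.

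\subsection{The constant $c$}
The first assertion fails for every $c>1/2$. Take $n=2p+1$ and $d=n+2$, and let $\la$ have two columns, of lengths $(nd\pm1)/2$. Then
$\ell(\la)=(n+1)^2/2$. The coefficient $k_{\la,(d^n),(d^n)}=k_{\la^\vee,(d^n),(n^d)}$ is a multiplicity in the algebra of $SL_n\times SL_d$-invariants
of pencils of $n\times d$ matrices. By Kronecker's classification, a generic pencil is the direct sum of two blocks, of sizes $p\times(p+1)$ and
$(p+1)\times(p+2)$. These sizes are not proportional, so a one-parameter subgroup contracts the pencil to zero. All the invariants are therefore
constant, and the coefficient vanishes.

\subsection{A question}
Does the first assertion hold for every $c<1/2$, once $\min(n,d)$ is large? The second assertion shows that it does for squares. The case that escapes
our arguments is that of a few very long columns in a rectangle with coprime sides. There the rectangle cannot be cut, and Proposition \ref{core}
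does not apply.

\begin{thebibliography}{99}

\bibitem{bar} A. Barvinok, {\it Combinatorics and complexity of partition functions}, Springer, 2016.

\bibitem{brion} M. Brion, {\it Stable properties of plethysm: on two conjectures of Foulkes}, Manuscripta Math. {\bf 80} (1993), 347--371.

\bibitem{bci} P. B\"urgisser, M. Christandl, C. Ikenmeyer, {\it Nonvanishing of Kronecker coefficients for rectangular shapes}, Adv. Math. {\bf 227} (2011), 2082--2091.

\bibitem{bip} P. B\"urgisser, C. Ikenmeyer, G. Panova, {\it No occurrence obstructions in geometric complexity theory}, J. Amer. Math. Soc. {\bf 32} (2019), 163--193.

\bibitem{blmw} P. B\"urgisser, J.M. Landsberg, L. Manivel, J. Weyman, {\it An overview of mathematical issues arising in the geometric complexity theory approach to $VP\neq VNP$}, SIAM J. Comput. {\bf 40} (2011), 1179--1209.

\bibitem{chm} M. Christandl, A. Harrow, G. Mitchison, {\it Nonzero Kronecker coefficients and what they tell us about spectra}, Comm. Math. Phys. {\bf 270} (2007), 575--585.

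\bibitem{ip} C. Ikenmeyer, G. Panova, {\it Rectangular Kronecker coefficients and plethysms in geometric complexity theory}, Adv. Math. {\bf 319} (2017), 40--66.

\bibitem{kl} H. Kadish, J.M. Landsberg, {\it Padded polynomials, their cousins, and geometric complexity theory}, Comm. Algebra {\bf 42} (2014), 2171--2180.

\bibitem{mcd} I.G. Macdonald, {\it Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{man} L. Manivel, {\it On rectangular Kronecker coefficients}, J. Algebraic Combin. {\bf 33} (2011), 153--162.

\bibitem{mr} T. Mignon, N. Ressayre, {\it A quadratic bound for the determinant and permanent problem}, Int. Math. Res. Not. (2004), 4241--4253.

\bibitem{ms} K. Mulmuley, M. Sohoni, {\it Geometric complexity theory II}, SIAM J. Comput. {\bf 38} (2008), 1175--1206.

\bibitem{oai} OpenAI, {\it A cyclic polytabloid proof of Saxl's conjecture}, preprint, 2026.

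\bibitem{pp} I. Pak, G. Panova, {\it Strict unimodality of $q$-binomial coefficients}, C. R. Math. Acad. Sci. Paris {\bf 351} (2013), 415--418.

\bibitem{rs} Q.I. Rahman, G. Schmeisser, {\it Analytic theory of polynomials}, Oxford University Press, 2002.

\bibitem{sn} P. \'Sniady, {\it Gaussian fluctuations of characters of symmetric groups and of Young diagrams}, Probab. Theory Related Fields {\bf 136} (2006), 263--297.

\bibitem{zhao} C. Zhao, {\it On the Kronecker product of Schur functions of square shapes}, arXiv:2309.00764.

\end{thebibliography}

\end{document}
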